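\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newcommand{\dd}{\hbox{-}}

\title{Consecutive holes in triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour showed that, for each $\nu$, a triangle-free graph of large enough chromatic number has induced cycles of $\nu$ consecutive lengths. We give a much shorter, self-contained proof of their theorem.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and a {\em hole} is an induced cycle with four or more vertices. Gy\'arf\'as~\cite{gyarfas} conjectured that bounded clique number and large chromatic number force an odd hole, a long hole, and even a long odd hole. These conjectures were settled in~\cite{odd}, \cite{long} and~\cite{longodd} respectively. Bonamy, Charbit and Thomass\'e~\cite{bct} obtained holes of length divisible by three in the triangle-free case, and Scott and Seymour~\cite{residue} later obtained every residue, for every bound on the clique number. For triangle-free graphs, Scott and Seymour~\cite{ss} proved the following, which is stronger than all of these.

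\begin{thm}\label{main}
For every integer $\nu\ge 1$, the triangle-free graphs that do not have holes of $\nu$ consecutive lengths have bounded chromatic number.
\end{thm}

Their paper runs to more than fifty pages, and we know of no other proof. Our purpose is to give a short one. The only result we quote is Ramsey's theorem.

The framework is that of~\cite{ss}. From there we take the division into cases by the chromatic number of balls, the constructions underlying sections~\ref{sec:chains} and~\ref{sec:two}, showers and their jets, and the way of closing a shower in~\ref{closed}. The same paper is the source of the observation~\ref{sum}, the idea of raising a shower, the use of two showers with a common head, and the configuration of two long-range edges that ends the proof. The savings come from three changes.
\begin{itemize}
\item The main one is in section~\ref{sec:raise}. We raise a shower repeatedly, leaving its bottom levels in place, and transplant one set of jets into all the showers obtained. This shows at once that some shower cannot be raised, and that one property controls all the unwanted edges afterwards. It replaces the wands, the switches and the global induction on completeness in~\cite{ss}, and the upper levels of the shower need not be made stable.
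\item Jets of many lengths are found by a shortest-path argument, with no u-bends, w-bends or sprinklers.
\item A single lemma, \ref{chain}, disposes of every bounded radius greater than two, and also does the hardest part of the work for radius two.
\end{itemize}
In the cases of bounded radius, \cite{ss} finds holes of prescribed lengths. That is more than~\ref{main} needs, and we do not recover it. Nor do we address the conjecture of~\cite{ss} that~\ref{main} extends to all graphs of bounded clique number.

\section{Reducing the radius}

Fix $\nu\ge 2$. A {\em candidate} is a triangle-free graph without holes of $\nu$ consecutive lengths; thus induced subgraphs of candidates are candidates. For $X\subseteq V(G)$ we abbreviate $\chi(G[X])$ to $\chi(X)$. Distances are measured in $G$ unless another graph is named, and $\chi^\rho(G)$ is the largest chromatic number of a ball of radius $\rho$. Say that $\rho$ {\em suffices} if, for every $\kappa$, the candidates $G$ with $\chi^\rho(G)\le\kappa$ have bounded chromatic number. We shall prove two statements.

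\begin{thm}\label{down}
If $\rho\ge 2$ and $\rho$ suffices, then $\rho-1$ suffices.
\end{thm}

\begin{thm}\label{big}
The radius $2\nu4^\nu+2$ suffices.
\end{thm}

\noindent{\bf Proof of \ref{main}, from \ref{down} and \ref{big}.}\ \ Together they show that $1$ suffices, and every triangle-free graph has $\chi^1(G)\le 2$.\bbox

Two vertex sets or subgraphs {\em touch} if they meet or are joined by an edge, and otherwise they are {\em anticomplete}. A {\em levelling} of {\em depth} $k$ is a sequence $(L_0,\ldots,L_k)$ of disjoint vertex sets, with $|L_0|=1$, such that each vertex of $L_i$ has a neighbour in $L_{i-1}$ for $i\ge1$, and $L_i,L_j$ are anticomplete whenever $j\ge i+2$. Its {\em head} is the vertex in $L_0$, and its {\em base} is $L_k$. A vertex $v\in L_i$ has {\em height} $h(v)=k-i$; its neighbours in $L_{i-1}$ are its {\em parents}, and those in $L_{i+1}$ are its {\em children}. An edge is {\em horizontal} if its ends have the same height. A path in the levelling is {\em monotone} if its vertices have distinct heights, and then its lower end is a {\em descendant} of its upper end. In particular, each vertex is a descendant of itself.

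Every nonnull graph $G$ has a levelling whose base is connected and has chromatic number at least $\chi(G)/2$. To obtain one, take the distance classes from a vertex in a component of maximum chromatic number, stop at the class of largest chromatic number, and replace that class by a suitable component of it.

\section{Bounded radius}\label{sec:chains}

In this section and the next we prove~\ref{down}. So suppose that $\rho\ge2$ suffices, and that for some $\kappa$ there are candidates $G$ with $\chi^{\rho-1}(G)\le\kappa$ and with $\chi(G)$ arbitrarily large. We shall pass a bounded number of times from a subset of $V(G)$ to a smaller one, always in such a way that the chromatic number of the new set tends to infinity with that of the old. We call all these sets {\em large}. For instance, we may delete boundedly many balls of radius $\rho-1$, or partition a set into boundedly many parts and keep the best.

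A {\em sphere in $X$} is a pair $(z,Y)$, where $z\in X$ and $Y$ is a set of vertices at distance exactly $\rho$ from $z$ in $G[X]$. Because $\rho$ suffices, every large set contains a sphere $(z,Y)$ with $Y$ large.

\begin{thm}\label{chain}
Fix $m\ge1$, and suppose that $m$ levellings have the same large base $X$. Then there exist $S\subseteq X$ with $|S|\le 2\nu(\rho+1)$, and a large set $Y\subseteq X$ at distance at least $\rho$ from $S$, such that in each of the levellings, every parent of a vertex in $Y$ has a neighbour in $S$.
\end{thm}
\Proof
Put $Y_0=X$. For $i=1,\ldots,\nu$ in turn, choose a sphere $(z_i,Y_i)$ in $Y_{i-1}$ with $Y_i$ large, and for each $w\in Y_i$ let $T^i_w$ be a shortest path of $G[Y_{i-1}]$ from $z_i$ to $w$. Before going on to $i+1$, shrink $Y_i$ as follows.

If $i=1$, choose a parent of $z_1$ in each levelling, and arrange that $Y_1$ has distance at least $\rho$ from these parents. Then they have no neighbour in any $T^1_w\setminus z_1$ with $w\in Y_1$. (The second vertex of $T^1_w$ is excluded because $G$ is triangle-free, and the others by distance.)

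If $i\ge2$, let $z_i'\in Y_{i-1}$ be adjacent to $z_i$, put $A_i=T^{i-1}_{z_i}$ and $A_i'=T^{i-1}_{z_i'}$, and let $a_i$ be the penultimate vertex of $A_i'$. Arrange that $Y_i$ has distance at least $\rho$ from $A_i\cup A_i'$, and that $a_i$ is adjacent to the second vertex of $T^i_w$ either for all $w\in Y_i$ or for none.

Let $i\ge2$ and $w\in Y_i$. By distance, $T^i_w\setminus z_i$ is disjoint from $A_i\cup A_i'$, and only its first vertex, $t$ say, can have neighbours there. Since $t\in Y_{i-1}$, those neighbours are among the last two vertices of $A_i$ and of $A_i'$; and since there are no triangles, they are $z_i$ and possibly $a_i$. Hence there are two induced routes from $z_{i-1}$ to $t$. One follows $A_i$ and has length $\rho+1$. The other follows $A_i'$ to $a_i$, and then takes the edge $a_it$ if it exists, and the path $a_i\dd z_i'\dd z_i\dd t$ if not. Its length is $\rho$ or $\rho+2$, independently of $w$.

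Let $S$ be the union of the vertex sets of all the $A_i$ and $A_i'$, let $Y=Y_\nu$, and let $w\in Y$. For $2\le i<\nu$, both $A_{i+1}$ and $A_{i+1}'$ have the form $T^i_y$ with $y\in Y_i$, while all later paths lie in $Y_i$ and so are anticomplete to $A_i\cup A_i'$. Thus the choices between the two routes can be made independently for $i=2,\ldots,\nu$. We obtain induced paths from $z_1$ to $w$ of $\nu$ consecutive lengths, each ending with $T^\nu_w\setminus z_\nu$ and otherwise contained in $S$.

Suppose that in one of the levellings, $w$ has a parent $b$ with no neighbour in $S$. Join $b$ to the chosen parent of $z_1$ by an induced path whose internal vertices have height at least two. Together with our $\nu$ paths, each stopped at the first neighbour of $b$, this gives holes of $\nu$ consecutive lengths, which is impossible.\bbox

\noindent{\bf Proof of \ref{down} when $\rho\ge3$.}\ \ Apply~\ref{chain} to one levelling with a large base. The vertices of $Y$ have distance at least $\rho$ from $S$, and also at most two, a contradiction.\bbox

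\section{Radius two}\label{sec:two}

A set $A$ {\em covers} a set $C$, disjoint from it, if each vertex of $C$ has a neighbour in $A$.

\bigskip
\noindent{\bf Proof of \ref{down} when $\rho=2$.}\ \ Let $m=6\nu^25^\nu$.

\step{1}{There are levellings $(\{x_i\},N_i,C)$ $(1\le i\le m)$ with the same large base $C$, such that $x_i$ is anticomplete to $\{x_j\}\cup N_j$ whenever $i\ne j$.}
Let $n$ be the Ramsey number $R(m,\nu+1)$, and let $C_0=V(G)$. At stage $j=1,\ldots,n$, choose a sphere $(x_j,C_j)$ in $C_{j-1}$ with $C_j$ large, and let $N_j$ be the set of neighbours of $x_j$ in $C_{j-1}$. Then, for each $i<j$ in turn, consider the vertices of $C_j$ that have a neighbour in $N_i$ nonadjacent to $x_j$. If they have chromatic number at least $\chi(C_j)/2$, keep only these vertices in $C_j$, delete the neighbours of $x_j$ from $N_i$, and call the pair $ij$ {\em white}. Otherwise delete these vertices from $C_j$, and call $ij$ {\em black}. After stage $j$, each of $N_1,\ldots,N_j$ covers $C_j$. Any $m$ indices with all pairs white satisfy (1), with $C=C_n$.

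Suppose that all pairs from $i_1<\cdots<i_t$ are black, where $t\ge2$. Choose $w\in C_n$, and neighbours $y\in N_{i_1}$ and $y_t\in N_{i_t}$ of $w$. For $p=t-1,\ldots,1$, choose a neighbour $y_p$ of $y_{p+1}$ in the set $N_{i_p}$ as it stood just before stage $i_{p+1}$. Then $y_p$ is nonadjacent to $x_{i_{p+1}}$, and so has no neighbour in $C_{i_{p+1}}$, a set that contains $y_{p+2},\ldots,y_t$ and $w$. Also $y$ is adjacent to all of $x_{i_1},\ldots,x_{i_t}$, and hence to none of $y_1,\ldots,y_t$. Thus
$$x_{i_1}\dd y_1\dd\cdots\dd y_t\dd w\dd y\dd x_{i_1}$$
is a hole of length $t+3$. This cannot happen for all of $t=2,\ldots,\nu+1$, so no $\nu+1$ indices have all pairs black. Now (1) follows from the choice of $n$.

\step{2}{There are $\nu5^\nu$ levellings as in (1) for which the union of the sets $N_i$ is stable.}
Apply~\ref{chain} to the levellings of (1); here $|S|\le6\nu$. For each $w\in Y$ and each $i$, record a vertex of $S$ that has a common neighbour with $w$ in $N_i$. Replace $C$ by a large subset of $Y$ on which the records agree. Some $g\in S$ is recorded for at least $\nu5^\nu$ indices. Keep that many of them, and in each $N_i$ keep only the neighbours of $g$. This gives (2).

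\bigskip
We now carry out $\nu$ rounds, each of which retains a fifth of the indices. In round $p$, the large set $C$ contains a sphere $(z,Y)$ with $Y$ not stable, and hence contains a cycle $F$ of length five. As there are no triangles, every vertex of each $N_i$ is anticomplete to some edge of $F$. For each $w\in C$ and each $i$, record such an edge for some neighbour of $w$ in $N_i$. Pass to a large subset of $C$ on which the records agree, and to a fifth of the indices that all record the same edge $u_pv_p$. For each remaining $i$, choose neighbours $u_{p,i},v_{p,i}\in N_i$ of $u_p,v_p$ respectively. Finally, delete the neighbours of $u_p$ and $v_p$ from each $N_i$, and delete from $C$ the neighbours of $u_p,v_p$ and of all the vertices $u_{p,i},v_{p,i}$. Then $C$ is still large, and each $N_i$ still covers it.

Number the surviving indices $1,\ldots,\nu$, and read them modulo $\nu$. For each $p$, join $x_p$ to $x_{p+1}$ by either of the paths
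$$x_p\dd u_{p,p}\dd u_p\dd u_{p,p+1}\dd x_{p+1},\qquad x_p\dd u_{p,p}\dd u_p\dd v_p\dd v_{p,p+1}\dd x_{p+1}.$$
By (2) and the deletions, every choice gives a hole. So all of $4\nu,\ldots,5\nu$ are hole lengths, a contradiction. The proof of~\ref{down} is complete.\bbox

\section{Showers}

The rest of the paper proves~\ref{big}. Put
$$D=2\nu4^\nu,\qquad M=\nu+2,\qquad N=6\nu^3,$$
fix $\kappa\ge1$, and let $G$ be a candidate with $\chi^{D+2}(G)\le\kappa$.

A {\em shower} consists of a levelling of depth at least two, a connected set $C\subseteq V(G)$ called the {\em basin}, and a vertex of $C$ called the {\em drain}. The basin must include the base, be disjoint from the other levels, and be anticomplete to all vertices of height at least two. A {\em jet} is an induced path from the head to the drain with all its vertices in the levelling or the basin. The shower is {\em closed} if some vertex outside it is adjacent to the head and the drain, and to no other vertex of the shower. Such a vertex completes every jet to a hole.

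\begin{thm}\label{closed}
Let $c\ge1$. If $\chi(G)>52c+4\kappa$, there is a closed shower whose base has chromatic number more than $c$.
\end{thm}
\Proof
Take a levelling by distance as in section 2, with a connected base $B$ such that $\chi(B)>26c+2\kappa$. Choose monotone paths $P=p_0\dd\cdots\dd p_t$ and $Q=q_0\dd\cdots\dd q_t$, with $p_0,q_0\in B$, at distance at least three from each other, with $t$ maximum. Some two vertices of $B$ have distance more than $12$, so $t\ge5$. The paths cannot both reach the head, so they extend upwards to monotone paths $P',Q'$ of length $t+1$. By the maximality of $t$, some path $R$ of length at most two joins $P'$ and $Q'$. One of its ends has height $t+1$, so all its vertices have height at least $t-1$.

Let $w\in B$ have distance more than $10$ from both $p_0$ and $q_0$, and take a monotone path $w=w_0\dd\cdots\dd w_{t+1}$. Again by maximality, some $w_j$ is within distance two of $P'\cup Q'$. For the least such $j$ we have $j\ge4$, and the distance is exactly two. By symmetry, we may assume that the vertices $w$ for which $w_j$ has distance two from $Q'$ form a set $Z$ with $\chi(Z)>13c$.

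For $w\in Z$, walk up from $w$ to $w_j$, take two steps to $Q'$, follow $Q'$ to $R$, cross $R$, and descend $P'$ to $p_{t-2}$. This walk has length at most
$$j+2+(t+3-j)+2+3=t+10.$$
All but its first two vertices have height at least two. Moreover, only its last vertex touches $\{p_0,\ldots,p_{t-3}\}$; for every other vertex either has height at least $t-1$, or touches $Q$, or is one of $w_0,\ldots,w_j$. Choose a shortest walk from $w$ to $p_{t-2}$ with these two properties. Its length lies between $t-2$ and $t+10$, and so takes a single value on a subset of $Z$ with chromatic number more than $c$. Being shortest, the corresponding walks form a levelling with head $p_{t-2}$. Give it the basin $B\cup\{p_1,\ldots,p_{t-4}\}$ and the drain $p_{t-4}$. The vertex $p_{t-3}$ shows that this shower is closed.\bbox

A levelling or shower is {\em tidy} if it has no horizontal edge at any of the heights $1,\ldots,M$.

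\begin{thm}\label{tidy}
For every integer $c\ge1$, if $\chi(G)$ is large enough in terms of $c,\nu,\kappa$, then there is a closed tidy shower whose base has chromatic number more than $c$.
\end{thm}
\Proof
Let $c_{2\nu}=1$, and $c_i=c\,c_{i+1}^M$ for $0\le i<2\nu$. By~\ref{closed} there is a closed shower with a base $Z_0$ such that $\chi(Z_0)>c_0$. Suppose we have a subset $Z_i$ of some level, with $i<2\nu$ and $\chi(Z_i)>c_i$, such that each of its vertices has a descendant in $Z_0$. Choose a monotone path from the head to each vertex of $Z_i$. For $1\le j\le M$, let $Y_j$ be the set of vertices of these paths that lie $j$ levels above $Z_i$.

If every $Y_j$ is $c_{i+1}$-colourable, then there exists $Z\subseteq Z_i$ with $\chi(Z)>c$ whose paths all receive the same sequence of colours. These paths form a tidy levelling. Adding to the basin a monotone path from each vertex of $Z$ to $Z_0$ gives the shower we want. Otherwise $\chi(Y_j)>c_{i+1}$ for some $j$, and we let $Z_{i+1}$ be the set of vertices of $Y_j$ with a neighbour in $Y_j$.

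Suppose that the process reaches $Z_{2\nu}$. Starting in $Z_{2\nu}$, cross an edge of that set, descend monotonically to $Z_{2\nu-2}$, cross an edge of that set, and so on. After crossing an edge of $Z_2$, descend to a parent of a vertex in $Z_0$, and go from there to the drain by an induced path through the basin. For $1\le i\le\nu$, join the head by a monotone path to the first vertex of this route in $Z_{2i}$, and follow the route from there. The result is induced, because $G$ is triangle-free and no two of the sets $Z_{2i}$ lie in consecutive levels. So we have jets of $\nu$ consecutive lengths, which is impossible in a closed shower.\bbox

\section{Jets of many lengths}

A set of integers is {\em $n$-dense} if it contains $a_1<\cdots<a_n$ with $a_{i+1}-a_i\le2$ for all $i<n$. It is {\em rich} if it is $\nu$-dense and has two members that differ by $1$ or $3$.

\begin{thm}\label{sum}
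If $\mathcal A$ is rich and $\mathcal B$ is $\nu$-dense, then $\{a+b:a\in\mathcal A,\ b\in\mathcal B\}$ contains $\nu$ consecutive integers.
\end{thm}
\Proof
If $\mathcal B$ has two consecutive members, add them to a $\nu$-dense sequence in $\mathcal A$. If not, $\mathcal B$ contains $b,b+2,\ldots,b+2\nu-2$ for some $b$. Adding two numbers that differ by $1$ or $3$ then gives at least $2\nu-2\ge\nu$ consecutive integers.\bbox

From now on, each levelling comes with a chosen monotone path from the head to each vertex $w$ of the base, the {\em strand} of $w$. The choice is arbitrary unless we specify it. For any nonempty subset $Z$ of the base, the strands of the vertices of $Z$ form a levelling with base $Z$.

If $\chi(Z)>\kappa$, then some component of $G[Z]$ contains two vertices at distance more than $D$. Hence $G[Z]$ has an induced path whose ends have distance $D$, and which lies within distance $D$ of its first vertex. So the next result applies to every tidy shower whose base has chromatic number more than $\kappa$.

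\begin{thm}\label{jets}
In a tidy shower, let $Q$ be an induced path in the base whose ends have distance at least $D$. Let $Q^+$ be the set of vertices of height at most one on the strands of the vertices of $Q$, and let $S$ be a shortest path in the basin from the drain to a vertex with a neighbour in $Q^+$. Then there is a set of jets, with a rich set of lengths, such that
\begin{itemize}
\item they all lie in the union of $S$, $Q$ and the strands of at most $N$ vertices of $Q$; and
\item each has exactly one vertex in every level of height at least $M$.
\end{itemize}
\end{thm}
\Proof
We prove the following by induction on $n$, for $1\le n\le\nu$. If the ends of $Q$ have distance at least $2\nu4^n$, then there are at most $n+1$ jets, lying in the union of $S$ and the strands of the vertices of $Q$, such that
\begin{itemize}
\item their lengths form an $n$-dense set, and if $n\ge2$ then two of the lengths differ by $1$ or $3$; and
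\item each consists of a subpath of a strand starting at the head, some vertices of $S\cup Q$, and at most $n(2\nu+3)$ further vertices, all of height less than $M$.
\end{itemize}
The case $n=\nu$ gives the theorem, since $(\nu+1)(1+\nu(2\nu+3))\le N$.

Let $x$ be the last vertex of $S$, and direct $Q$ towards an end at distance at least $\nu4^n$ from $x$. Let $q$ be the last vertex of $Q$ whose strand contains a neighbour of $x$, and discard the part of $Q$ before $q$. (This discards $x$, if $x$ was in $Q$.) Let $H$ be the subgraph induced on the strands of the remaining vertices of $Q$. As $G$ is triangle-free, $x$ has just one neighbour $\sigma$ in $H$, namely $q$ or its parent on its strand; and $S\setminus x$ is anticomplete to $H$. So $S$ extends every induced path of $H$ between $\sigma$ and the head to a jet, and it is enough to find such paths.

Let $k$ be the depth, and let $e=h(\sigma)\in\{0,1\}$. The strand of $q$ provides a path of length $k-e$, which settles the case $n=1$. Now let $n\ge2$.

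A {\em fork} is a pair of induced paths $A_1,A_2$ of $H$ from $\sigma$ to a vertex $v$ of $Q$, with consecutive lengths both at most $2\nu+2$, such that $(A_1\cup A_2)\setminus v$ is anticomplete to the part of $Q$ after $v$.

\step{1}{We may assume that there is no fork.}
The vertices of a fork have height at most $\nu+1<M$. So if the strand of $w$ touches the fork, then $w$ is within distance $(2\nu+2)+1+(\nu+2)\le6\nu$ of $\sigma$. Let $Q'$ be the part of $Q$ after its last vertex within distance $6\nu$ of $\sigma$. The ends of $Q'$ have distance at least
$$(\nu4^n-1)-(6\nu+1)\ge2\nu4^{n-1}.$$
Apply the inductive hypothesis to the shower formed by the strands of the vertices of $Q'$, with drain $v$, and with basin the part of $Q$ from $v$ onwards. Each jet obtained extends to an induced path by $A_1$, and also by $A_2$. Among these extensions are $n$ with consecutive lengths, and they satisfy our requirements. This establishes (1).

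\bigskip
Let $d(v)$ be the distance in $H$ from $\sigma$ to $v$, and call a shortest path of $H$ from $\sigma$ to $v$ a {\em geodesic to $v$}. For $e\le j\le2\nu-1$, let $w_j$ be the last vertex of $Q$ with $d(w_j)\le j$, and let $w_j'$ be the next vertex of $Q$. Thus $d(w_j)=j$ and $d(w_j')=j+1$. Call $j$ {\em good} if $H$ has an induced path of length $j+1+k$ from $\sigma$ to the head.

\step{2}{If $j$ is not good, then every geodesic to $w_j$ ends with an edge of $Q$, and some geodesic to $w_j'$ does not.}
Write $w=w_j$ and $w'=w_j'$, let $\Gamma$ be a geodesic to $w$, and let $P$ be the strand of $w'$. The vertices of $\Gamma$ have height at most $\nu$, so by tidiness every horizontal edge of $H$ with an end in $\Gamma$ belongs to $Q$. The only neighbour of $w'$ in $\Gamma$ is $w$. Since $j$ is not good, some vertex of $P\setminus w'$ touches $\Gamma$; let $y$ be the lowest. Then $y\notin V(\Gamma)$. Let $z$ be the first neighbour of $y$ on $\Gamma$. We have $z\ne w$, for otherwise $y,w,w'$ would form a triangle. Following $\Gamma$ to $z$, stepping to $y$ and descending $P$ therefore gives an induced path $\Gamma'$ from $\sigma$ to $w'$.

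Its length is $d(z)+1+h(y)\ge j+1$. On the other hand, $d(z)+h(z)\le j$ and $h(y)=h(z)\pm1$. Consequently $h(y)=h(z)+1$, and $d(z)+h(z)$ is $j-1$ or $j$.

Suppose that it is $j$, so that $\Gamma'$ has length $j+2$. Since $z\ne w$, it follows that $h(z)\ge1$; and so the parent $b$ of $w'$ on $P$ is below $y$ and does not touch $\Gamma$. Let $v$ be the last neighbour of $b$ on $Q$. No vertex of $Q$ after $w'$ touches $\Gamma$, by the choice of $w$. So if $v=w'$, then $\Gamma\dd w'$ and $\Gamma'$ form a fork. If $v\ne w'$, then $v,w'$ are nonadjacent, and the paths $(\Gamma'\setminus w')\dd v$ and $\Gamma\dd w'\dd b\dd v$, of lengths $j+2$ and $j+3$, form a fork. Both are contrary to (1).

Thus $d(z)+h(z)=j-1$, and $\Gamma'$ is a geodesic to $w'$ whose last edge is not in $Q$. The part of $\Gamma$ from $z$ to $w$ has length $h(z)+1$, so it has one horizontal edge and otherwise goes downwards. That edge belongs to $Q$, and is therefore its last. This establishes (2).

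\bigskip
The geodesic to $w_e$ has no edge in $Q$, so $e$ is good. Next, suppose that $j<2\nu-1$ is not good. Then some geodesic to $w_{j+1}$ does not end with an edge of $Q$. This is given by (2) if $w_{j+1}=w_j'$; and otherwise it holds because both neighbours of $w_{j+1}$ in $Q$ come after $w_j$. By (2) again, $j+1$ is good. Hence there are $n$ good values, starting with $e$ and increasing by at most two at a time. The corresponding paths, together with the path of length $k-e$, are as required, because $(e+1+k)-(k-e)\in\{1,3\}$.\bbox

We can combine two such sets of jets into holes, provided that the strands of one levelling interfere only a little with those of the other.

\begin{thm}\label{pair}
Let two tidy showers have the same head $z$ and the same basin $C$, and have bases $B_1,B_2$, where $\chi(B_1)>\kappa$. For $w\in B_2$, let $P_w$ be its strand in the second shower. Suppose that for every strand $P$ of the first, the set of $w\in B_2$ such that $P_w\setminus z$ touches $P\setminus z$ has chromatic number at most $\delta$. Then $\chi(B_2)\le N\delta+2\kappa$.
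\end{thm}
\Proof
Suppose not. Choose an induced path $Q$ in $B_1$, with ends at distance $D$, lying within distance $D$ of its first vertex $q$, and define $Q^+$ as in~\ref{jets}. There is a connected set $Z\subseteq B_2$, at distance more than $D+2$ from $q$, with $\chi(Z)>N\delta+\kappa$. Then $Z$ is anticomplete to $Q^+$, and $P_w$ is anticomplete to $Q$ for each $w\in Z$. Let $R$ be a shortest path in $C$ from $Z$ to a vertex $x$ with a neighbour in $Q^+$.

Apply~\ref{jets} to the first shower with drain $x$. The jets obtained lie in the union of $x$, $Q$ and at most $N$ strands. Delete from $Z$ every $w$ such that $P_w\setminus z$ touches $P\setminus z$ for one of these strands $P$. The remainder has chromatic number more than $\kappa$. Apply~\ref{jets} to the shower formed by its strands, with basin $Z\cup V(R)$ and drain $x$. Every jet from the first application forms a hole with every jet from the second, and by~\ref{sum} this is impossible.\bbox

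\section{Raising a shower}\label{sec:raise}

Let $P$ be a monotone path of a shower, starting at the head. By a {\em child of $P$} we mean a child of one of its vertices. Let $U(P)$ be the set of vertices $w$ of the base for which there is a monotone path that starts at $w$, ends at a vertex with a neighbour in $P$, and contains no child of $P$. If $U(P)$ has large chromatic number, we can reach it by a slightly deeper shower. The point of the next proof is that this cannot be repeated many times.

\begin{thm}\label{raise}
Let $f$ be a function from the positive integers to themselves. If $\chi(G)$ is large enough in terms of $f,\nu,\kappa$, then for some integer $\varepsilon\ge1$ there is a tidy shower whose base has chromatic number more than $f(\varepsilon)$, and in which $\chi(U(P))\le\varepsilon$ for every monotone path $P$ starting at the head.
\end{thm}
\Proof
Let $c_\nu=\kappa$, and for $i=\nu-1,\ldots,1$ let $\varepsilon_i=2c_{i+1}+\kappa$ and $c_i=f(\varepsilon_i)$. By~\ref{tidy} there is a closed tidy shower $\mathcal S_1$ whose base has chromatic number more than $c_1$. Suppose that the theorem fails.

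\step{1}{There are closed tidy showers $\mathcal S_2,\ldots,\mathcal S_\nu$, with the same head, basin and drain as $\mathcal S_1$, such that for $1\le i<\nu$: the base of $\mathcal S_{i+1}$ has chromatic number more than $c_{i+1}$; its depth exceeds that of $\mathcal S_i$ by one or two; and each of its vertices of height at most $M$ has the same height in $\mathcal S_i$.}
Given $\mathcal S_i$, of depth $k$ say, there is a path $P$ with $\chi(U(P))>\varepsilon_i$. Remove from $P$ its vertices of height at most $M+1$, if there are any. Every vertex lost from $U(P)$ is within distance $2M+4$ of the highest vertex removed, so now $\chi(U(P))>2c_{i+1}$.

For each $w\in U(P)$, choose a shortest path in the levelling from the head to $w$, subject to having no internal vertex in the base and using no child of $P$ outside $P$. By the definition of $U(P)$, its length is at most $k+2$. Its length is also $k$, plus the number of its horizontal edges, plus twice the number of its upward edges. The edge by which it first leaves $P$ is horizontal or upward. So the length is $k+1$ or $k+2$, and any other edge that does not go downwards is horizontal. By tidiness, and the truncation of $P$, all its edges that do not go downwards lie above height $M$. Hence the path is monotone from its first vertex of height $M$ onwards.

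The paths of one of the two lengths end in a set of chromatic number more than $c_{i+1}$. Being shortest, they form a levelling, and this defines $\mathcal S_{i+1}$. So (1) holds.

\bigskip
Apply~\ref{jets} to $\mathcal S_\nu$. Each jet obtained has a unique vertex $v$ of height $M$, and after $v$ it uses only lower vertices and the basin. For any $i$, we can replace the part from the head to $v$ by a monotone path of $\mathcal S_i$, and get a jet of $\mathcal S_i$. The length changes by the difference between the depths of $\mathcal S_i$ and $\mathcal S_\nu$. The depths form a $\nu$-dense set and all the showers are closed, so~\ref{sum} gives holes of $\nu$ consecutive lengths, a contradiction.\bbox

\section{Showers that cannot be raised}

Throughout this section we fix a tidy shower, with levels $L_0,\ldots,L_k$ and base $B=L_k$, in which $\chi(U(P))\le\varepsilon$ for every monotone path $P$ starting at the head. It remains to bound $\chi(B)$. Write $B(v)$ for the set of descendants of $v$ in $B$. First we show that $\chi(B(v))$ cannot drop abruptly as we go down.

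\begin{thm}\label{child}
Let $g(c)=N(c+\varepsilon)+c+3\kappa$, where $c\ge0$. If $z$ has positive height, and $\chi(B(y))\le c$ for every child $y$ of $z$, then $\chi(B(z))\le g(c)$.
\end{thm}
\Proof
Suppose not. Choose a minimal set $A$ of children of $z$ such that $B_2=\bigcup_{y\in A}B(y)$ has chromatic number more than $N(c+\varepsilon)+2\kappa$. By minimality, $B_1=B(z)\setminus B_2$ has chromatic number more than $\kappa$. Choose a monotone path $P_w$ from $z$ to each $w\in B(z)$, passing through $A$ if $w\in B_2$. These are the strands of two tidy showers with head $z$, with bases $B_1,B_2$ and the original basin.

Let $P$ be a strand of the first, let $p$ be its second vertex, and extend $P$ to a monotone path $P'$ starting at the original head. Suppose that $w\in B_2\setminus B(p)$, and $P_w\setminus z$ touches $P\setminus z$. No vertex of $P_w$ is a descendant of $p$, so some vertex $y$ of $P_w\setminus z$ has a neighbour in $P\setminus z$. Now $y\notin A$, because $G$ is triangle-free and no vertex of $P$ has a parent in $A$. Hence the part of $P_w$ between $w$ and $y$ contains no child of $P'$, and so $w\in U(P')$. Thus~\ref{pair} applies with $\delta=c+\varepsilon$, contrary to the choice of $A$.\bbox

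So there is a monotone path along which $\chi(B(v))$ falls gradually. We shall sort the vertices of the base by where they leave this path, and use edges of the base that join distant parts of it.

\begin{thm}\label{spine}
$\chi(B)$ is bounded by a function of $\varepsilon,\nu,\kappa$.
\end{thm}
\Proof
We may assume that $\chi(B)>\kappa$, and so $k>D$. Let $z_0$ be the head, and for $0\le i<k$ let $z_{i+1}$ be a child of $z_i$ with $\chi(B(z_{i+1}))$ maximum. Let $T$ be the path $z_0\dd\cdots\dd z_k$, and let $T[i,j]$ be its subpath from $z_i$ to $z_j$. For $0\le i\le k-4$, define
$$Z_i=B(z_i)\setminus\bigl(B(z_{i+1})\cup U(T)\bigr),$$
and for a set $I$ of indices let $Z_I=\bigcup_{i\in I}Z_i$. The vertices of $B$ in no $Z_i$ belong to $U(T)\cup B(z_{k-3})$, and so have chromatic number at most $\varepsilon+\kappa$.

For each $w\in Z_i$, choose a monotone path $W_w$ from a child of $z_i$ to $w$. We call it the {\em branch} of $w$, and say that $w$ and $W_w$ have {\em index} $i$. No vertex of $W_w$ is a descendant of $z_{i+1}$. In particular, branches are disjoint from $T$, and branches with different indices are disjoint.

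\step{1}{The only edges between $T$ and a branch of index $i$ join the top vertex of the branch to $z_i$ and possibly to $z_{i+2}$.}
No vertex of $W_w$ below its top is a child of $T$; so none has a neighbour in $T$, since $w\notin U(T)$. The top is adjacent to $z_i$, and hence not to $z_{i+1}$. This gives (1).

\step{2}{Let $W$ be a branch of index $i$. The vertices of index at most $i-2$ whose branches touch $W$ have chromatic number at most $\varepsilon$.}
Let $P$ be $T[0,i]$ followed by $W$. Suppose that $w$ has index $j\le i-2$, and $y\in V(W_w)$ has a neighbour in $W$. Then $y$ is in $L_{j+2}$ or lower. The vertices of $P$ in $L_{j+1}$ and lower are descendants of $z_{j+1}$, so the part of $W_w$ between $w$ and $y$ contains no child of $P$. Thus $w\in U(P)$, and (2) follows.

\step{3}{$\chi(Z_i)\le\xi$ for each $i$, where $\xi=\max\{g(g(\varepsilon+2\kappa)),\,2N\varepsilon+4\kappa\}$.}
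Let $B_1$ be the set of vertices of index at least $i+2$. If $\chi(B_1)\le\kappa$, then $\chi(B(z_{i+2}))\le\varepsilon+2\kappa$, and we apply~\ref{child} twice. So assume that $\chi(B_1)>\kappa$. The paths that run down $T$ from $z_{i+2}$ and then down a branch are the strands of a levelling with base $B_1$.

Split $Z_i$ in two, according to whether the top of $W_w$ is adjacent to $z_{i+2}$. By (1), each nonempty part is the base of a tidy levelling with head $z_{i+2}$: the strands are $z_{i+2}\dd W_w$ for one part, and $z_{i+2}\dd z_{i+1}\dd z_i\dd W_w$ for the other. The original basin serves for all three levellings, as $i\le k-4$. By (1), (2) and~\ref{pair}, each part has chromatic number at most $N\varepsilon+2\kappa$. This gives (3).

\bigskip
The {\em shadow} of a branch $W$ is the set of all $w$ such that $W_w$ touches $W$ and the indices of the two branches differ by at least two.

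\step{4}{Every shadow has chromatic number at most $\delta=3\varepsilon+2\xi$.}
Let $W$ have index $i$, and let $P=p_0\dd\cdots\dd p_k$ be $T[0,i]$ followed by $W$. Let $X_m$ be the set of vertices of index at least $i+2$ whose branches contain a child of $p_m$. A member of the shadow that belongs to no $X_m$ is in $U(P)$. This is immediate if its index is at least $i+2$, and otherwise it was shown in the proof of (2).

Suppose that $X_m\ne\emptyset$, and choose $u\in X_m$ with its index $j$ maximum; thus $i+2\le j\le m$. Let $P'$ be $T[0,j]$, followed by $W_u$ as far as $L_{m+1}$. Then $p_m$ has a neighbour in $P'$. None of $p_m,p_{m+1},\ldots,p_k$ is a child of $P'$, as none is a descendant of $z_{i+1}$. For $m'\ge m$ and $w\in X_{m'}$, consider the monotone path that climbs $W_w$ to a child of $p_{m'}$, and then climbs $P$ from $p_{m'}$ to $p_m$. If $m'\ge m+2$, this path contains no child of $P'$, because $P'$ stops in $L_{m+1}$. The same holds if $m'=m$ and $w\notin Z_j$, because then $w$ is not a descendant of $z_j$. Therefore
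$$X_m\cup X_{m+2}\cup X_{m+3}\cup\cdots\subseteq U(P')\cup Z_j.$$
Use this for the least $m$ with $X_m\ne\emptyset$, and also for $m+1$ if $X_{m+1}\ne\emptyset$. The union of all the sets $X_m$ thus has chromatic number at most $2\varepsilon+2\xi$, and (4) follows.

\step{5}{Let $0\le\alpha<\beta\le k-4$, and let $H\subseteq Z_{[\alpha,\beta-2]}$ with $\chi(H)>3\xi+\delta+\kappa$. Then there are induced paths from $z_\alpha$ to $z_\beta$, with a rich set of lengths, all lying in the union of $H$, $T[\alpha,\beta]$ and the branches of at most $N+1$ vertices of $H$.}
We may assume that $H$ is connected. Choose $u\in H$ with its index $j$ maximum. The vertices of $H$ that have index at most $j-3$ and are not in the shadow of $W_u$ have chromatic number more than $\kappa$. They are the base of a tidy levelling whose strands run down $T$ from $z_\alpha$ and then down a branch. By (1), we may take $H\cup V(W_u)\cup V(T[j,\beta])$ as basin and $z_\beta$ as drain. Now (5) follows from~\ref{jets}.

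\bigskip
Let $\eta=7\xi+(N+6)\delta+2\kappa$. By (3), we can cut $\{0,\ldots,k-4\}$ into intervals $I$ with $\chi(Z_I)\le\eta+\xi$, such that $\chi(Z_I)>\eta$ for all but the last. Call two of the intervals $I,J$ {\em linked} if $Z_I$ touches $Z_J$. If each interval is linked to at most three later ones, then we can give the intervals four colours so that linked intervals differ. In that case
$$\chi(B)\le4(\eta+\xi)+\varepsilon+\kappa,$$
as desired. So suppose that there are intervals $I_1<I_2<I_3<I_4<I_5$ with $I_1$ linked to the other four. Choose edges $uv$ and $u'v'$ with $u,u'\in Z_{I_1}$, $v\in Z_{I_3}$ and $v'\in Z_{I_5}$.

Write $I_2=[\alpha-2,\beta]$ and $I_4=[\alpha'-2,\beta']$. By (3) and (4), there are connected sets $H\subseteq Z_{[\alpha,\beta-2]}$ and $H'\subseteq Z_{[\alpha',\beta'-2]}$, disjoint from the shadows of $W_u,W_v,W_{u'},W_{v'}$, with
$$\chi(H),\chi(H')>\eta-4\xi-4\delta=3\xi+(N+2)\delta+2\kappa.$$

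Suppose first that $H$ touches $H'$. Go up $T$ from $z_{\alpha'}$ to the index of $v$, down $W_v$, across $vu$, up $W_u$, and down $T$ to $z_\alpha$. Let $R$ be an induced path from $z_{\alpha'}$ to $z_\alpha$ using only these vertices. We form two levellings with head $z_{\alpha'}$. The first has base $H$, and its strands follow $R$, then run down $T$, and then down a branch. The second has base $H'$, and its strands run down $T$ and then down a branch. By (1) and the choice of $H,H'$, both are tidy levellings, and $H\cup H'$ is a basin for both. Moreover, once the head is deleted, a strand of one can touch a strand of the other only if their branches touch. So (4) and~\ref{pair} give $\chi(H')\le N\delta+2\kappa$, a contradiction.

Thus $H$ is anticomplete to $H'$. Apply (5) to $H$, obtaining paths from $z_\alpha$ to $z_\beta$. Remove from $H'$ the shadows of the at most $N+1$ branches used. What remains has chromatic number more than $3\xi+\delta+\kappa$, so (5) applies to it, and gives paths from $z_{\alpha'}$ to $z_{\beta'}$. No vertex of $H$ is a descendant of $z_{\alpha'}$, so $H$ is anticomplete to the branches of the vertices of $H'$. With (1), this shows that each path of the first family is anticomplete to each path of the second.

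Finally, go down $T$ from $z_{\beta'}$ to the index of $v'$, down $W_{v'}$, across $v'u'$, up $W_{u'}$, and down $T$ to $z_\alpha$. Let $R'$ be an induced path from $z_{\beta'}$ to $z_\alpha$ using only these vertices. By (1) and the choice of $H,H'$, the union of $R'$, $T[\beta,\alpha']$ and one path from each family is always a hole. By~\ref{sum}, these holes have $\nu$ consecutive lengths, a contradiction.\bbox

\noindent{\bf Proof of \ref{big}.}\ \ Let $f(\varepsilon)$ be the bound supplied by~\ref{spine}. No shower satisfies the conclusion of~\ref{raise} for this $f$, and so $\chi(G)$ is bounded in terms of $\nu$ and $\kappa$. This completes the proof of~\ref{big}, and with it the proof of~\ref{main}.\bbox

\end{document}
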